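\documentclass[reqno, 11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\lmin}{\lambda_{\min}}

\begin{document}
\setlength{\parskip}{5pt}

\title[Failure of the spin tower for the Hubbard model]{Failure of the spin tower for the Hubbard model via non-coplanar order}
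\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The attractive Hubbard model on a bipartite graph has been conjectured to have a spin tower: at every even filling, the lowest energy with total spin $S$ should increase strictly with $S$. A companion conjecture says that the ground states of the repulsive model have minimal pseudospin. We disprove both. For every $r$ we construct a connected bipartite graph, with unit hopping and a uniform interaction, on which a level of spin $S$ of the half-filled attractive model lies strictly below all levels of spin $S-1,\dots,S-r$. At a suitable filling, the ground states of the repulsive model on the same graph contain $r$ of Yang's $\eta$-pairs. If weak bonds are allowed, the tower fails simultaneously at almost all fillings. The mechanism is a non-coplanar magnetic order which is stabilized by holes and which in turn binds them.
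\end{abstract}

\maketitle

\section{Introduction}

Many of the exact results on interacting electrons concern the quantum numbers of low-lying states. The prototype is the theorem of Lieb and Mattis \cite{LM62}: on an open chain, the lowest energy with total spin $S$ is a strictly increasing function of $S$. Such an ordering of levels is called a \textit{tower}. The Hubbard model on a bipartite graph has two commuting $SU(2)$ symmetries, and one can ask for a tower with respect to either of them.

The first symmetry is the \textbf{spin}. Lieb \cite{Lie89} proved that the attractive model with real hopping and an even number of electrons has a unique ground state on every connected graph, and that this state is a singlet. His method, spin reflection positivity, is a Perron--Frobenius argument in the cone of positive semidefinite matrices. It also gives the ground state spin of the half-filled repulsive model on a bipartite graph. Shen \cite{She98} and Schupp \cite{Sch01} extended the latter result to a tower above the ground state spin.

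The second symmetry is the \textbf{pseudospin} \cite{Yan89, YZ90}. Its raising operator adds a pair of electrons, known as an $\eta$-pair. A particle-hole transformation on one spin species exchanges the two symmetries and reverses the sign of the interaction. So the results above also determine the pseudospin of the attractive ground states.

This leaves the spin tower of the attractive model and the pseudospin of the doped repulsive model. It is conjectured that the attractive model has a spin tower at every even filling. This would imply that the repulsive ground states have the smallest pseudospin allowed by their particle number, so that below half filling they contain no $\eta$-pairs. The problem appears in \cite{Sch01}. Boretsky, Cohn and Freericks \cite[Section 7]{BCF17} single it out as the long-standing conjecture that remains after the work of Lieb and Shen; see \cite{Fre22} for a survey of the area. The conjecture holds on open chains \cite{LM62}, and it is supported by the limits of weak and strong coupling \cite{BCF17}. Reflection positivity compares spin $S$ with spin $0$, but it does not compare two non-zero spins.

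Here we show that \textbf{both conjectures are false} (Theorem \ref{thm:main}). The counterexamples are standard Hubbard models: the graph is connected and bipartite with sublattices of equal size, every hopping amplitude is $1$, and the interaction is the same at every site. A level of spin $S$ can lie below all levels of any prescribed number of preceding spins. With non-uniform hopping the same happens away from half filling, and for odd particle numbers (Proposition \ref{prop:fillings}). Our graphs are large and not periodic, and the order is violated at large $S$. We make no claim about the square or cubic lattice, or about the lowest steps of the tower.

The construction is carried out in the repulsive model. We first find a cluster which, in non-coplanar magnetic fields, has a ground state of non-zero pseudospin. The Hubbard Hamiltonian contains no such fields, so we let six large ferromagnets supply them. A large number of holes force these magnets to point along the six coordinate half-axes. In that position the holes occupy zero modes, so an arbitrarily weak coupling to copies of the cluster binds them. Removing a few holes then costs energy, although removing all of them would release the magnets and lower the energy. Among the tools, the perturbative gadgets follow \cite{KKR06}, the use of auxiliary spins in strong local fields follows \cite{SV09}, the magnets are flat-band ferromagnets in the sense of \cite{MT93}, and their classical limit comes from \cite{Lie73}.

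Section 2 states the conjectures and introduces a class of effective Hamiltonians. Section 3 contains the main theorem and constructs a counterexample within that class. In Section 4 we transfer it to an unweighted graph and then treat other fillings.

\section{Preliminaries}

Let $\Lambda=A\sqcup B$ be a finite set and let $t$ be a real symmetric matrix with $t_{xy}=0$ whenever $x,y\in A$ or $x,y\in B$. We write the Hubbard Hamiltonian as
\[
H_U=-\sum_{x,y,\sigma}t_{xy}c^*_{x\sigma}c_{y\sigma}+U\sum_x\big(n_{x\up}-\tfrac12\big)\big(n_{x\dn}-\tfrac12\big).
\]
At fixed particle number $N$ it differs by a constant from the version with interaction $Un_{x\up}n_{x\dn}$. Put $\epsilon_x=1$ on $A$ and $\epsilon_x=-1$ on $B$. Then $H_U$ commutes with the total spin $\bS$ and with the total pseudospin $\bJ$, which is given by \cite{YZ90}
\[
J^1+iJ^2=J^+=\sum_x\epsilon_xc^*_{x\up}c^*_{x\dn},\qquad J^3=\tfrac12(N-|\Lambda|).
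\]
The \emph{particle-hole transformation} $c_{x\dn}\mapsto\epsilon_xc^*_{x\dn}$ exchanges $\bS$ with $\bJ$ and $H_U$ with $H_{-U}$. We always take $U>0$. Let $\E(N,S)$ be the lowest eigenvalue of the attractive Hamiltonian $H_{-U}$ with $N$ electrons and total spin $S$.

\begin{conj}[{\cite{Sch01}, \cite[Section 7]{BCF17}}]\label{conj}
Suppose that $t$ is connected and $N$ is even.
\begin{enumerate}
\item The function $S\mapsto\E(N,S)$ is strictly increasing.
\item The $N$-electron ground states of $H_U$ have pseudospin $\frac12\big|N-|\Lambda|\big|$.
\end{enumerate}
\end{conj}

It is convenient to let the interaction act on orbitals which need not be orthogonal. Let $W=W_A\oplus W_B$ be a finite dimensional real Hilbert space and let $\F(W)$ be the fermionic Fock space over $W\otimes\C^2$. Second quantization is denoted by $\dG$, and the Pauli matrices by $\tau^1,\tau^2,\tau^3$. An \emph{orbital} is a vector $v$, of any length, in $W_A$ or in $W_B$. We put $n_\sigma(v)=c^*_\sigma(v)c_\sigma(v)$ and
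\begin{gather*}
S^a(v)=\tfrac12\sum_{\sigma,\sigma'}c^*_\sigma(v)\tau^a_{\sigma\sigma'}c_{\sigma'}(v),\qquad
Q(v)=\big(2n_\up(v)-|v|^2\big)\big(2n_\dn(v)-|v|^2\big),\\
J^+(v)=\pm c^*_\up(v)c^*_\dn(v),\qquad J^3(v)=\tfrac12\big(n_\up(v)+n_\dn(v)-|v|^2\big),
\end{gather*}
with the sign $+$ on $W_A$ and $-$ on $W_B$. Suppose that $|v|=1$. When $v$ is singly occupied, $Q(v)=-1$, $\bJ(v)=0$ and $\bS(v)$ is a spin $\frac12$. Otherwise $Q(v)=1$, $\bS(v)=0$ and $\bJ(v)$ is a spin $\frac12$.

The total pseudospin $\bJ$ is the sum of $\bJ(v)$ over any orthonormal basis of orbitals. Hence it commutes with every $\bS(v)$ and every $Q(v)$. If $H$ commutes with $\bJ$, we write $E_H(J)$ for the lowest eigenvalue of $H$ among all states of pseudospin $J$. We set $E_H(J)=+\infty$ if there are no such states.

\begin{defn}
A Hamiltonian on $\F(W)$ is \emph{admissible} if it has the form
\[
H=\dG(T)+\sum_{v\in\V}Q(v),
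\]
where $\V$ is a finite list of orbitals and $T$ is a real symmetric operator on $W$ with $TW_A\subset W_B$ and $TW_B\subset W_A$.

Let $\Omega$ be the set of $6$-tuples $\omega=(\omega_j)_{j=\pm1,\pm2,\pm3}$ of unit vectors in $\R^3$. An \emph{admissible family} is a function on $\Omega$ of the form
\[
H(\omega)=H_0-\sum_j\sum_{v\in\V_j}\omega_j\cdot\bS(v),
\]
where $H_0$ is admissible and the $\V_j$ are finite lists of orbitals in $W_A$. For a family we put $E_H(J)=\min_{\omega}E_{H(\omega)}(J)$.
\end{defn}

All these operators commute with $\bJ$. Since $Q(v)$ and $\bS(v)$ are homogeneous in $v$, both classes are closed under linear combinations with non-negative coefficients. The repulsive Hamiltonian $H_U$ is admissible.

\begin{conv}
We identify $\F(W\oplus W')$ with $\F(W)\otimes\F(W')$, so that even operators built from one summand act on one factor. A \emph{multiplet} is an irreducible subspace for the pseudospin, and \emph{singlet} and \emph{doublet} refer to the pseudospin as well. The \emph{compression} of $V$ to the range of a projection $P$ is $PVP$, restricted to that range. On a multiplet, an operator commuting with $\bJ$ compresses to a scalar by Schur's lemma, and $\bJ(v)$ compresses to a real multiple of $\bJ$ by the Wigner--Eckart theorem. Finally, $e_1,e_2,e_3$ is the standard basis of $\R^3$, $R_a$ is the rotation by $\pi$ about $e_a$, and $R_0$ is the identity.
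\end{conv}

\begin{lemma}\label{lem:identities}
Let $v,w\in W_A$ be orthogonal. The admissible operator $I(v,w):=\frac12\big(Q(v+w)+Q(v-w)\big)$ satisfies
\begin{equation}\label{eq:I}
I(v,w)=Q(v)+Q(w)+8\,\bJ(v)\cdot\bJ(w)-8\,\bS(v)\cdot\bS(w).
\end{equation}
If $|v|=|w|=1$, then $\bY:=\bS(v+w)-\bS(v-w)$ satisfies
\begin{equation}\label{eq:Y}
\bY\cdot\bY=3-12\,\bJ(v)\cdot\bJ(w)+4\,\bS(v)\cdot\bS(w).
\end{equation}
\end{lemma}
\begin{proof}
Put $a_\sigma=2n_\sigma(v)-|v|^2$, $b_\sigma=2n_\sigma(w)-|w|^2$ and $k_\sigma=c^*_\sigma(v)c_\sigma(w)+c^*_\sigma(w)c_\sigma(v)$. Abbreviate $\mathsf j_a=J^a(v)J^a(w)$ and $\mathsf s_a=S^a(v)S^a(w)$. The anticommutation relations give
\begin{gather*}
a_\up b_\dn+a_\dn b_\up=8(\mathsf j_3-\mathsf s_3),\qquad a_\up b_\up+a_\dn b_\dn=8(\mathsf j_3+\mathsf s_3),\\
k_\up k_\dn=2(\mathsf j_1+\mathsf j_2-\mathsf s_1-\mathsf s_2).
\end{gather*}
Since $I(v,w)=(a_\up+b_\up)(a_\dn+b_\dn)+4k_\up k_\dn$, we obtain \eqref{eq:I}. For unit vectors we have $k_\sigma^2=\frac12(1-a_\sigma b_\sigma)$, so
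\[
(Y^3)^2=(k_\up-k_\dn)^2=1-4\sum_a\mathsf j_a+4\sum_a\mathsf s_a-8\mathsf s_3.
\]
Spin rotations give the other two components, and their sum is \eqref{eq:Y}.
\end{proof}

We will often use $I(\rho v,w/\rho)$ with $\rho$ small. This leaves the last two terms of \eqref{eq:I} unchanged and multiplies $Q(v)$ by $\rho^4$.

The next lemma is standard degenerate perturbation theory, see \cite[Chapter II]{Kat76}. We write $\lmin$ for the lowest eigenvalue.

\begin{lemma}\label{lem:pert}
Let $D,V,V_1$ be self-adjoint operators on a finite dimensional space. Suppose that $D\geqslant0$ has kernel projection $P\neq0$ and smallest positive eigenvalue $\Delta$.
\begin{enumerate}
\item\label{pert1} Let $e$ be the lowest eigenvalue of the compression of $V$ to $\ker D$. If $\|V\|\leqslant\Delta/4$, then $e-2\|V\|^2/\Delta\leqslant\lmin(D+V)\leqslant e$.
\item\label{pert2} Suppose that $PV_1P=0$. As $\lambda\to\infty$, the lowest $\operatorname{rank}P$ eigenvalues of $\lambda^2D+\lambda V_1+V$ converge to those of the \emph{effective Hamiltonian} $P(V-V_1D^{-1}V_1)P$ on $\ker D$. The spectral projections belonging to each limiting eigenvalue converge as well. All other eigenvalues tend to $+\infty$.
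\end{enumerate}
\end{lemma}
\begin{proof}
The upper bound in \eqref{pert1} is variational. For a unit vector $\psi$ with $y=\|(1-P)\psi\|$ we have $\langle\psi,(D+V-e)\psi\rangle\geqslant\frac12\Delta y^2-2\|V\|y$, which gives the lower bound. In \eqref{pert2}, completing the square in the same way bounds the operators from below uniformly in $\lambda$. By the Schur complement formula, their resolvents converge to the resolvent of the effective Hamiltonian, extended by zero.
\end{proof}

When all the operators commute with $\bJ$, the lemma can be applied to each value of the pseudospin separately.

\section{Level inversions}

\begin{defn}
An admissible Hamiltonian or family $H$ has an \emph{inversion of depth $r$ at $J_*$} if $J_*>r$ and
\[
E_H(J_*)<E_H(J)\qquad\text{for all } J\geqslant J_*-r,\ J\neq J_*.
\]
\end{defn}

\begin{thm}\label{thm:main}
For every integer $r\geqslant1$ there are a finite connected bipartite graph with $|A|=|B|$, a number $U>0$ and an integer $J_*>r$ such that the following hold when $t$ is the adjacency matrix of the graph.
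\begin{enumerate}
\item\label{main1} The repulsive Hamiltonian $H_U$ has an inversion of depth $r$ at $J_*$.
\item\label{main2} The half-filled attractive model satisfies $\E(|\Lambda|,J_*)<\E(|\Lambda|,J_*-k)$ for $k=1,\dots,r$.
\item\label{main3} Let $1\leqslant k\leqslant r$ and $N=|\Lambda|-2J_*+2k$. Every $N$-electron ground state of $H_U$ has pseudospin $\frac12(|\Lambda|-N)+k$. It equals $(J^+)^k\Psi$ for some ground state $\Psi$ with $N-2k$ electrons.
\end{enumerate}
In particular, both parts of Conjecture \ref{conj} are false.
\end{thm}

Most of the work goes into finding an admissible family with an inversion. Define $\omega^0\in\Omega$ by $\omega^0_{\pm a}=\pm e_a$. We call the points of its $O(3)$-orbit \emph{frames}. They are the zeros of
\[
\delta(\omega)=\sum_{a=1}^3|\omega_a+\omega_{-a}|^2+\sum_{\{j,l\}}(\omega_j\cdot\omega_l)^2.
\]
Here and below, $\{j,l\}$ runs over the twelve unordered pairs with $|j|\neq|l|$.

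\begin{defn}
Fix orthonormal orbitals $\phi,\chi\in W_A$. A Hamiltonian commuting with $\bJ$ is \emph{good with pseudospin $J>0$} if its ground space is a single multiplet of pseudospin $J$, on which $\bJ(\phi)$ and $\bJ(\chi)$ compress to $\alpha\bJ$ and $\beta\bJ$ with $\alpha<0<\beta$.
\end{defn}

Goodness is preserved by small perturbations which commute with $\bJ$. Let $H$ be an admissible family and $O\in O(3)$. A spin rotation, combined with time reversal if $\det O=-1$, carries $H(\omega)$ to $H(O\omega)$ and fixes all $J^+(v)$ and $J^3(v)$. So the spectrum and the goodness of $H(\omega)$ are $O(3)$-invariant, and so is the function
\[
F_H(\omega):=\lmin\big(H(\omega)+2J^3\big)=\min_J\big(E_{H(\omega)}(J)-2J\big).
\]
This function is additive over uncoupled subsystems.

Our first building block is a cluster whose ground state carries pseudospin.

\begin{lemma}\label{lem:doublet}
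There is an admissible family $G$ such that $G(\omega^0)$ is good with pseudospin $\frac12$, and the compression $s\in\R^3$ of $\bS(\phi)$ to its ground space satisfies $12|s|<|\alpha|$.
\end{lemma}
\begin{proof}
By a \emph{field} we mean a real linear combination of operators $S^a(v)$ with $v\in W_A$. As $\omega^0$ contains all six vectors $\pm e_a$, every sum of an admissible Hamiltonian and a field is the value at $\omega^0$ of an admissible family. The required property is stable under small perturbations. By Lemma \ref{lem:pert}\eqref{pert2} it passes from an effective Hamiltonian to the original one when $\lambda$ is large. We start from a simple operator with this property and work backwards.

\emph{Step 1: three orbitals.} Take orthonormal $u_0,u_1,u_2\in W_A$, and put $\phi=u_0$, $\chi=u_1$ and $\bY_i=\bS(u_0+u_i)-\bS(u_0-u_i)$. By \eqref{eq:Y},
\[
G_1:=-\sum_{i=1}^2\bY_i\cdot\bY_i=-6+\sum_{i=1}^2\Big(12\,\bJ(u_0)\cdot\bJ(u_i)-4\,\bS(u_0)\cdot\bS(u_i)\Big).
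\]
This operator conserves the set of singly occupied orbitals. If the set contains $u_0$, then $G_1+6\geqslant-2$. If it is non-empty and does not contain $u_0$, then $G_1+6\geqslant-9$. If it is empty, the minimum of $G_1+6$ is $-12$. This value is attained only on the doublet in which $u_1$ and $u_2$ combine to pseudospin $1$. On that doublet $\alpha=-\frac13$, $\beta=\frac23$ and $s=0$.

\emph{Step 2: auxiliary spins.} For each $i\in\{1,2\}$ and $a\in\{1,2,3\}$ introduce a spin $\frac12$, denoted by $\bL_{ia}$, on which the pseudospin acts trivially. Reading upper indices modulo $3$, put
\[
G_2=\sum_{i,a}\Big(\lambda^2\big(L_{ia}^{a+1}+\tfrac12\big)+2\lambda\,L_{ia}^aY_i^a\Big).
\]
Each coupling term flips its own auxiliary spin, so the effective Hamiltonian is $-\sum_{i,a}(Y_i^a)^2=G_1$. Fix $\lambda$ so large that $G_2$ has the required property. It remains to realize an auxiliary spin $\bL$, together with arbitrary terms linear in $\bL$ and with couplings $\pm L^aS^a(v)$ of either sign, where $v=u_0\pm u_i$.

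\emph{Step 3: one auxiliary spin from four orbitals.} Take new orthonormal orbitals $w_0,\dots,w_3\in W_A$, and write one-particle vectors over them as $x=(x_0,\dots,x_3)\in(\C^2)^4$. Define a self-adjoint operator $h$ by
\begin{align*}
\langle x,hx\rangle&=\sum_{(a,b,c)}\big\langle x_a-i\tau^ax_0,\ \tau^b(x_a-i\tau^ax_0)\big\rangle\\
&=\sum_{(a,b,c)}\Big(\langle x_a,\tau^bx_a\rangle-\langle x_0,\tau^bx_0\rangle-2\operatorname{Re}\langle x_a,\tau^cx_0\rangle\Big),
\end{align*}
where $(a,b,c)$ runs over the cyclic permutations of $(1,2,3)$. The second line shows that $\dG(h)$ is a field, the cross term being $S^c(w_a-w_0)-S^c(w_a+w_0)$. The first line shows that $h$ has three positive and three negative eigenvalues, and that its kernel is the range of the isometry
\[
\C^2\ni\xi\longmapsto\tfrac12(\xi,i\tau^1\xi,i\tau^2\xi,i\tau^3\xi).
\]
The ground space $Z$ of $\dG(h)$ is therefore four-dimensional: the negative modes are filled and the two zero modes are free. Let $Z_0\subset Z$ be the subspace with exactly one zero mode occupied. The eigenvalues of $J^3$ on $Z$ are $-\frac12,0,0,\frac12$, so $Z_0$ consists of singlets. Let $\bL$ be the second quantization of $\frac12\tau$ acting on $\xi$. It is a spin $\frac12$ on $Z_0$ and vanishes on $Z\ominus Z_0$. For $a=0,\dots,3$, the compression of $\bS(w_a)$ to $Z$ is
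\begin{equation}\label{eq:rotated}
s_a+\tfrac14R_a\bL,
\end{equation}
where $s_a\in\R^3$ is the contribution of the filled modes.

Next we separate $Z_0$ from the rest of $Z$. In a Slater determinant, Wick's rule gives $\langle Q(w_0)\rangle=4\langle J^3(w_0)\rangle^2-4|\langle\bS(w_0)\rangle|^2$. Every unit vector in $Z$ with a definite particle number is a Slater determinant. In $Z_0$ we have $\langle J^3(w_0)\rangle=0$ and $|\langle\bL\rangle|=\frac12$. In the other two states $\langle J^3(w_0)\rangle=\pm\frac18$, because a zero mode has weight $\frac14$ on $w_0$. By \eqref{eq:rotated}, the compression of
\[
X=Q(w_0)+8s_0\cdot\bS(w_0)
\]
to $Z$ equals $4|s_0|^2-\frac1{16}$ on $Z_0$ and $4|s_0|^2+\frac1{16}$ on $Z\ominus Z_0$.

\emph{Step 4: the couplings.} Use one copy of Step 3 for each of the six auxiliary spins, and consider
\[
\lambda_2\sum\dG(h)+\lambda_1\sum X+V,
\]
where the sums run over the copies and $V$ is an admissible Hamiltonian plus a field. Apply Lemma \ref{lem:pert}\eqref{pert2} twice with $V_1=0$, choosing first $\lambda_1$ and then $\lambda_2$ large. We see that it suffices to find $V$ whose compression to the spaces $Z_0$ is close to $G_2$, up to a constant.

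By \eqref{eq:rotated}, fields on $w_0$ produce all terms linear in $\bL$. By \eqref{eq:I}, the compression of $I(\rho v,w_a/\rho)$ is
\[
\rho^4Q(v)-2\,\bS(v)\cdot R_a\bL-8s_a\cdot\bS(v)+\text{(a self-adjoint operator on }Z_0).
\]
The last term is affine in $\bL$, so fields cancel the last two terms up to a constant. The first term is as small as we wish. Finally, for $\{a,b,c\}=\{1,2,3\}$ we have
\[
R_0+R_a=2e_ae_a^{\mathsf T},\qquad R_b+R_c=-2e_ae_a^{\mathsf T}.
\]
Hence non-negative combinations of the terms $-\bS(v)\cdot R_a\bL$, $a=0,\dots,3$, give each of the couplings $\pm L^aS^a(v)$.
\end{proof}

The second building block is a \emph{trimer}. It consists of orthonormal orbitals $y,y'\in W_A$ and $z\in W_B$. For unit vectors $p,p'\in\R^3$ its Hamiltonian is
\[
K(p,p')=\sum_\sigma\big(c^*_\sigma(z)c_\sigma(y+y')+c^*_\sigma(y+y')c_\sigma(z)\big)-2p\cdot\bS(y)-2p'\cdot\bS(y').
\]
A trimer with one hole favours $p'=-p$, and in that position the hole occupies a zero mode.

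\begin{lemma}\label{lem:trimer}
We have $\lmin\big(K(p,p')+2J^3\big)\geqslant-1-2\sqrt3+\frac1{24}|p+p'|^2$. If $p'=-p$, then equality holds and the eigenvalue is simple, with $J^3=-\frac12$. In this case the ground space of $K(p,p')$ is the sum of two singlets and one doublet, and on it $\bJ(y)$ compresses to $\frac13\bJ$.
\end{lemma}
\begin{proof}
Write $K=\dG(k)$. Taking the Schur complement with respect to $y$ and $y'$ gives
\[
\det(x-k)=(x^2-1)^2\det\Big(x-\frac{2x-\tau\cdot(p+p')}{x^2-1}\Big)=(x^3-3x)^2-|p+p'|^2.
\]
Put $|p+p'|=2\sin3\theta$ with $0\leqslant\theta\leqslant\frac\pi6$. The eigenvalues of $k$ are $\pm2\sin\theta$, $\pm2\sin(\frac\pi3-\theta)$ and $\pm2\sin(\frac\pi3+\theta)$. The first two have modulus at most $1$ and the others have modulus at least $1$. So $K+2J^3=\dG(k+1)-3$ has lowest eigenvalue $-1-2\sqrt3\cos\theta$. The inequality follows from $\cos\theta\leqslant1-\frac12\sin^2\theta$ and $|p+p'|\leqslant6\sin\theta$.

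For $p'=-p$ the eigenvalues of $k$ are $0$ and $\pm\sqrt3$, each of multiplicity two. So $K+2J^3$ has a unique ground state, in which the zero modes are empty. The ground states of $K$ have $J^3=-\frac12,0,0,\frac12$. In the order $y,z,y'$, the zero modes are $3^{-1/2}(\xi,(\tau\cdot p)\xi,-\xi)$, and they have weight $\frac13$ on $y$. Since $\langle J^3(y)\rangle=0$ in the singlets, we get $\langle J^3(y)\rangle=\pm\frac16$ in the doublet. There are no matrix elements between the singlets and the doublet, because $\bJ(y)$ preserves the parity of the particle number.
\end{proof}

The cluster may exert a torque on the vectors $\omega_j$, which would move the trimers away from their zero modes. We cancel it by symmetry. For $a=1,2,3$ define $g_a\colon\Omega\to\Omega$ by $(g_a\omega)_j=\omega_j$ if $|j|=a$, and $(g_a\omega)_j=\omega_{-j}$ otherwise. Together with the identity $g_0$, these maps form a group which preserves $\delta$. For a function $f$ on $\Omega$ we put $\bar f=\sum_{a=0}^3f\circ g_a$.

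\begin{lemma}\label{lem:average}
Let $\mathcal O$ be a neighbourhood of the set of frames. There is a constant $c$ such that every $O(3)$-invariant function $f\colon\Omega\to\R$ which is $C^2$ on $\mathcal O$ satisfies
\[
|\bar f(\omega)-\bar f(\omega^0)|\leqslant c\big(\|f\|_\infty+\|f\|_{C^2(\mathcal O)}\big)\,\delta(\omega),\qquad\omega\in\Omega.
\]
\end{lemma}
\begin{proof}
The isometry $\omega\mapsto R_ag_a\omega$ fixes $\omega^0$ and preserves $\bar f$. So the gradient $\zeta$ of $\bar f$ at $\omega^0$ satisfies $R_a\zeta_{\pm a}=\zeta_{\pm a}$. As $\zeta_{\pm a}$ is orthogonal to $e_a$, we get $\zeta=0$. By invariance, all frames are critical points of $\bar f$ with the same value. The polar decomposition of the matrix $(\omega_1,\omega_2,\omega_3)$ shows that the distance from $\omega$ to the set of frames is $O(\delta(\omega)^{1/2})$. Taylor's formula now gives the bound near the frames. Away from them, $\delta$ is bounded below.
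\end{proof}

We now combine the two building blocks into a \emph{cell}.

\begin{prop}\label{prop:cell}
There are an admissible family $C$, a positive $J_0\in\frac12+\Z$ and $E_0\in\R$ such that:
\begin{enumerate}
\item\label{cell1} at every frame, $C(\omega)$ is good with pseudospin $J_0$ and has lowest eigenvalue $E_0$;
\item\label{cell2} $\bar F_C(\omega)\geqslant4(E_0-2J_0)+\delta(\omega)$ for all $\omega\in\Omega$.
\end{enumerate}
\end{prop}
\begin{proof}
Take $G$, $\alpha$ and $s$ from Lemma \ref{lem:doublet}. After multiplying $G$ by a large constant, we may assume that the unique ground state of $G(\omega^0)+2J^3$ is the lower member of the ground doublet of $G(\omega^0)$. Then $F_G$ is smooth near the frames. By Lemma \ref{lem:average} there is $c_G\geqslant0$ with $\bar F_G\geqslant\bar F_G(\omega^0)-c_G\delta$. Choose $\rho>0$, $\mu\geqslant1$ and an even integer $m$ with
\[
\rho^4+4|s|<|\alpha|/3,\qquad 4\mu/9\geqslant c_G+2,\qquad m\geqslant48\mu.
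\]
Add twelve new orthonormal orbitals $w_{jl}\in W_A$. Add also $3m$ new trimers $K_\nu(\omega)$, namely $m$ copies of $K(\omega_a,\omega_{-a})$ for each $a$. For $\kappa\geqslant0$ define the admissible family
\[
C_\kappa(\omega)=G(\omega)+\mu\sum_{\{j,l\}}\Big(Q(w_{jl})-2(\omega_j+\omega_l)\cdot\bS(w_{jl})\Big)+\sum_\nu K_\nu(\omega)+\kappa\sum_\nu I(\rho y_\nu,\phi/\rho).
\]
Put $J_0=(3m+1)/2$. We show that $C=C_\kappa$ works for all small $\kappa>0$.

\emph{Proof of \eqref{cell1}.} It suffices to consider $\omega^0$. There each $w_{jl}$ has a unique ground state, which is singly occupied. So the ground space of $C_0(\omega^0)$ is the tensor product of the doublet of $G$ and the ground spaces of the trimers. Denote their pseudospins by $\bJ_G$ and $\bJ_\nu$. By \eqref{eq:I} and Lemma \ref{lem:trimer}, the $\nu$-th coupling term compresses, up to a constant, to
\[
\tfrac83\alpha\,\bJ_G\cdot\bJ_\nu+B_\nu,
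\]
where $B_\nu$ is the compression of $\rho^4Q(y_\nu)-8s\cdot\bS(y_\nu)$. The operator $B_\nu$ commutes with $\bJ_\nu$, is a scalar on the doublet of the trimer, and has norm less than $|\alpha|/3$. The first term vanishes on the singlets of the trimer. On the doublet it equals $-\frac23|\alpha|$ when $\bJ_G$ and $\bJ_\nu$ combine to pseudospin $1$, and $2|\alpha|$ otherwise.

Thus the $\nu$-th term is minimal exactly when the trimer is in its doublet and the state is symmetric under the exchange of this doublet with that of $G$. These conditions hold for all $\nu$ exactly on the totally symmetric subspace of the $3m+1$ doublets. That subspace is a single multiplet of pseudospin $J_0$, on which $\bJ_G$ compresses to $\bJ/(2J_0)$. Lemma \ref{lem:pert}\eqref{pert2} now gives \eqref{cell1}, with $E_0=\lmin(C_\kappa(\omega^0))$.

\emph{Proof of \eqref{cell2}.} First let $\kappa=0$, so that $F_{C_0}$ is a sum over the subsystems. Put $q_{jl}=\omega_j\cdot\omega_l$ and $\xi_a=\omega_a+\omega_{-a}$. The orbital $w_{jl}$ contributes $-\mu-\mu\sqrt{2+2q_{jl}}$. We have
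\[
\sqrt{1+q}\leqslant1+\frac q2-\frac{q^2}{12}\quad(|q|\leqslant1),\qquad
\sum_{\{j,l\}}q_{jl}=\sum_{a<b}\xi_a\cdot\xi_b\leqslant\sum_a|\xi_a|^2.
\]
Together with Lemma \ref{lem:trimer}, this shows that $F_{C_0}-F_G$ exceeds its value at $\omega^0$ by at least
\[
\Big(\frac m{24}-\mu\Big)\sum_a|\xi_a|^2+\frac\mu9\sum_{\{j,l\}}q_{jl}^2\geqslant\frac\mu9\,\delta(\omega).
\]
By the choice of $\mu$ we get $\bar F_{C_0}\geqslant\bar F_{C_0}(\omega^0)+2\delta$.

At a frame, the lowest eigenvalue of $C_0(\omega)+2J^3$ is simple and has $J^3=-J_0$. Hence $F_{C_\kappa}(\omega)$ is jointly smooth for small $\kappa$ and for $\omega$ in a fixed neighbourhood of the frames. It also converges to $F_{C_0}$ uniformly on $\Omega$ as $\kappa\to0$. Applying Lemma \ref{lem:average} to $F_{C_\kappa}-F_{C_0}$, we obtain $\bar F_{C_\kappa}\geqslant\bar F_{C_\kappa}(\omega^0)+\delta$ for small $\kappa$. The ground state of $C_\kappa(\omega^0)+2J^3$ still has $J^3=-J_0$. By \eqref{cell1}, its eigenvalue is therefore $E_0-2J_0$.
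\end{proof}

Many cells together confine $\omega$ to a neighbourhood of the frames, even after a bounded number of holes have been removed.

\begin{prop}\label{prop:family}
Let $r\geqslant1$. For every sufficiently large integer $n$ there is an admissible family with an inversion of depth $r$ at $nJ_0$.
\end{prop}
\begin{proof}
Choose $\delta_0>0$ such that $C(\omega)$ is good with pseudospin $J_0$ whenever $\delta(\omega)\leqslant\delta_0$. Take $n$ copies $C^{(i)}$ of the cell, with distinguished orbitals $\phi_i,\chi_i$, and put
\[
H^{\kappa}(\omega)=\sum_{i=1}^nC^{(i)}(g_{i\bmod4}\,\omega)+\kappa\sum_{i=1}^{n-1}I(\phi_i,\chi_{i+1}).
\]
Group the cells in fours and apply Proposition \ref{prop:cell}\eqref{cell2}. For every $J\geqslant nJ_0-r$ we find
\[
E_{H^0(\omega)}(J)\geqslant F_{H^0}(\omega)+2J\geqslant nE_0-2r-c+\lfloor n/4\rfloor\,\delta(\omega).
\]
The constant $c$ accounts for at most three remaining cells and does not depend on $n$. Fix $n$ so large that $nJ_0>r$ and $\lfloor n/4\rfloor\delta_0\geqslant2r+c+3$. Take $\kappa$ so small that $\|H^\kappa-H^0\|\leqslant1$. If $\delta(\omega)\geqslant\delta_0$ and $J\geqslant nJ_0-r$, then
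\begin{equation}\label{eq:far}
E_{H^\kappa(\omega)}(J)\geqslant nE_0+2>nE_0+1\geqslant E_{H^\kappa(\omega^0)}(nJ_0).
\end{equation}

Now suppose that $\delta(\omega)\leqslant\delta_0$. The ground space of $H^0(\omega)$ is a product of $n$ multiplets of pseudospin $J_0$. By \eqref{eq:I}, the coupling compresses on it to a scalar plus
\[
8\kappa\sum_{i=1}^{n-1}\alpha_i\beta_{i+1}\,\bJ_i\cdot\bJ_{i+1},\qquad\alpha_i\beta_{i+1}<0.
\]
This is a ferromagnetic Heisenberg chain, whose ground space is the multiplet of pseudospin $nJ_0$. By compactness, the gap of $H^0(\omega)$ and the numbers $|\alpha_i\beta_{i+1}|$ are bounded away from zero. So Lemma \ref{lem:pert}\eqref{pert1} gives a single $\kappa>0$ for which
\begin{equation}\label{eq:near}
E_{H^\kappa(\omega)}(J)>E_{H^\kappa(\omega)}(nJ_0)\qquad\text{whenever }\delta(\omega)\leqslant\delta_0\text{ and }J\neq nJ_0.
\end{equation}
Given $J\geqslant nJ_0-r$ with $J\neq nJ_0$, apply \eqref{eq:far} or \eqref{eq:near} at a point $\omega$ which minimizes $E_{H^\kappa(\omega)}(J)$. In both cases $E_{H^\kappa}(J)>E_{H^\kappa}(nJ_0)$.
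\end{proof}

The next step replaces the vectors $\omega_j$ by ferromagnets.

\begin{prop}\label{prop:magnets}
If an admissible family has an inversion of depth $r$ at $J_*$, then so does some admissible Hamiltonian with $\dim W_A=\dim W_B$.
\end{prop}
\begin{proof}
Let $H(\omega)$ be the family. Replace each $\omega_j$ by $\bL_j/\ell$, where the $\bL_j$ are independent spins of size $\ell$ on which the pseudospin acts trivially. Call the result $H_\ell$. The spin coherent states $|p\rangle$, $p\in S^2$, satisfy \cite{Lie73}
\[
\langle p|\bL|p\rangle=\ell p,\qquad\int|p\rangle\langle p|\,dp=1,\qquad\bL=(\ell+1)\int p\,|p\rangle\langle p|\,dp,
\]
where $dp$ is the invariant measure of mass $2\ell+1$. Since $H(\omega)$ is affine in $\omega$, these formulas give
\[
\min_\omega E_{H((1+1/\ell)\omega)}(J)\leqslant E_{H_\ell}(J)\leqslant E_H(J).
\]
So $E_{H_\ell}(J)\to E_H(J)$ as $\ell\to\infty$. Fix $\ell$ for which the finitely many strict inequalities defining the inversion hold for $H_\ell$.

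For each $j$ add orthonormal orbitals $w_{j,1},\dots,w_{j,2\ell}$ to $W_A$, and put
\[
D=\sum_{j,i}\big(Q(w_{j,i})+1\big)+\sum_{j}\sum_{i<2\ell}\big(I(w_{j,i},w_{j,i+1})+4\big).
\]
Every term is non-negative, because $Q(v)\geqslant-|v|^4$. By \eqref{eq:I}, the kernel of $D$ consists of the states in which all new orbitals are singly occupied and each $\bL_j=\sum_i\bS(w_{j,i})$ has size $\ell$. The compression to this kernel of the admissible operator
\[
V=H_0+\frac1{8\ell}\sum_{j,i}\sum_{v\in\V_j}I(\rho v,w_{j,i}/\rho)
\]
is $H_\ell+O(\rho^4)$, up to a constant. Choose $\rho$ small and then $\lambda$ large. By Lemma \ref{lem:pert}\eqref{pert2}, the operator $\lambda D+V$ has the inversion, and it is admissible up to a constant. To equalize the dimensions, add uncoupled orbitals $w$ on the smaller side, each with a large multiple of $Q(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
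Take $n$ large and even, so that $J_*=nJ_0$ is an integer. Propositions \ref{prop:family} and \ref{prop:magnets} give an admissible Hamiltonian with an inversion of depth $r$ at $J_*$. Proposition \ref{prop:graph} below transfers it to a graph, which proves \eqref{main1}.

Since $|\Lambda|$ is even, states of integer pseudospin have even particle number and hence integer spin. For integer $J$, the energy $E_{H_U}(J)$ is therefore attained with $S^3=0$. The particle-hole transformation gives $\E(|\Lambda|,J)=E_{H_U}(J)$, and \eqref{main2} follows.

In \eqref{main3} we have $J^3=-(J_*-k)$. The lowest energy at this particle number is the minimum of $E_{H_U}(J)$ over integers $J\geqslant J_*-k$. By \eqref{main1} it is attained only at $J_*$. Every ground state is then $(J^+)^k\Psi$ for a lowest weight vector $\Psi$ of the same energy. By \eqref{main1} again, $\Psi$ is a ground state with $N-2k$ electrons.
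\end{proof}

\section{Realization on graphs}

For small $U$, the low-energy states of the Hubbard model live on the approximate kernel of the hopping matrix. We design a graph for which this kernel is a copy of $W$ and the induced Hamiltonian is close to a prescribed admissible one.

\begin{prop}\label{prop:graph}
Let $H=\dG(T)+\sum_{v\in\V}Q(v)$ be admissible with $\dim W_A=\dim W_B$, and suppose that it has an inversion of depth $r$ at $J_*$. Then there are a connected bipartite graph with $|A|=|B|$ and a number $U>0$ such that $H_U$, with unit hopping, has the same inversion and satisfies
\begin{equation}\label{eq:low}
E_{H_U}(J_*)-\lmin(H_U)<U/2.
\end{equation}
\end{prop}
\begin{proof}
We use two large integers, first $M$ and then $L$.

\emph{Step 1: the graph.} We build a graph $\mathcal G_A$ with two kinds of vertices, \emph{variables} in $A$ and \emph{equations} in $B$. Each variable $x$ has a label $v_x\in W_A$. Start with isolated variables labelled $f_i/M$, where $(f_i)$ is an orthonormal basis of $W_A$. Two moves are allowed.
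\begin{itemize}
\item[(a)] Given a non-empty set of variables $x_1,\dots,x_k$, add a variable $x$ and an equation adjacent to $x,x_1,\dots,x_k$. Put $v_x=-\sum_iv_{x_i}$.
\item[(b)] Given a variable $y$, add variables $x,x',x''$ and three equations with neighbourhoods $\{x,x''\}$, $\{x',x''\}$ and $\{y,x,x'\}$. Put $v_x=v_{x'}=-v_{x''}=-v_y/2$.
\end{itemize}
A \emph{tail} consists of $L$ successive moves (b), each applied to the variable $x$ created by the previous one. Its \emph{end} is the last such variable, whose label is $(-2)^{-L}$ times the label at which the tail started.

Using (a), produce $M^3$ variables with each of the labels $\pm f_i/M$. Then, for each $v\in\V$ lying in $W_A$, use (a) once more to produce a variable whose label is $v+O(1/M)$. Build $\mathcal G_B$ in the same way from an orthonormal basis $(f'_j)$ of $W_B$, with variables in $B$ and equations in $A$.

Choose non-zero integers $p_{ij}=-M\langle f_i,Tf'_j\rangle+O(1)$. For each pair $(i,j)$ repeat the following $|p_{ij}|$ times. Attach a new tail to a variable labelled $\operatorname{sgn}(p_{ij})f_i/M$ and a new tail to a variable labelled $f'_j/M$, both taken from the $M^3$ copies, and join the two ends by a \emph{link}. The resulting graph is bipartite. It is connected because all $p_{ij}$ are non-zero. Each move adds equally many vertices to $A$ and to $B$, so $|A|=|B|$.

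\emph{Step 2: the kernel.} Let $\Theta$ map a function on the variables to the function on the equations obtained by summing over neighbours. In each move, the new equations determine the values at the new variables uniquely, for any right-hand side. The labels solve the homogeneous equations. Hence $\Theta$ is surjective, and its kernel is the range of the isometry
\[
\iota\colon W\to\R^\Lambda,\qquad(\iota u)_x=\langle v_x,\Sigma^{-1/2}u\rangle,\qquad\Sigma=\sum_xv_xv_x^{\mathsf T},
\]
where $v_x=0$ at equations. The adjacency matrix is $t=\Theta+\Theta^{\mathsf T}+t_1$, where $t_1$ describes the links.

There are $O(M)$ tails, and their labels decay geometrically. So $\Sigma=2M+O(1)$, uniformly in $L$. Put $U=8\cdot4^{-L}$ and $\gamma=U/(16M^2)$, and let $(e_x)$ be the standard basis of $\R^\Lambda$. Since $\iota^*e_x=\Sigma^{-1/2}v_x$, we have
\begin{equation}\label{eq:eff}
T_L:=-\iota^*t_1\iota=\gamma\big(T+O(1/M)\big),\qquad
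\frac U4\sum_xQ(\iota^*e_x)=\gamma\Big(\sum_{v\in\V}Q(v)+O(1/M)\Big),
\end{equation}
again uniformly in $L$. For the second formula, note that the labels which do not come from $\V$ contribute $O(1/M)$ to $\sum_x|v_x|^4$.

\emph{Step 3: the low one-particle states.} Fix $M$ and let $L\to\infty$. We write $O^*(a)$ for a quantity bounded by $a$ times a polynomial in $L$. We have $|\Lambda|=O(L)$, $\|t\|=O(1)$ and $\|t_1\iota\|=O(2^{-L})$.

Let $\mathcal X$ be the orthogonal complement of $\ker\Theta$ in the span of the variables, and let $\mathcal Y$ be the span of the equations. Then $\Theta\colon\mathcal X\to\mathcal Y$ is invertible, with inverse of norm $O^*(1)$. Indeed, take a right-hand side with entries bounded by $1$, set the initial variables to zero, and solve move by move. The number of moves (a) does not depend on $L$. In a move (b), the modulus of the value at $x$ is at most $\frac32$ plus half of that at $y$. So the solution has bounded entries.

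Put $P=\iota\iota^*$. On $\mathcal X\oplus\mathcal Y$ we have
\[
(1-P)t(1-P)=\begin{pmatrix}(1-P)t_1(1-P)&\Theta^{\mathsf T}\\ \Theta&0\end{pmatrix},
\]
so this operator also has an inverse of norm $O^*(1)$.

Define $\zeta\colon W\to\mathcal Y$ by $\Theta^{\mathsf T}\zeta=(1-P)t_1\iota$. Then $\|\zeta\|=O^*(2^{-L})$ and
\[
t(\iota-\zeta)=Pt_1\iota=-\iota T_L.
\]
The map $\jmath=(\iota-\zeta)(1+\zeta^*\zeta)^{-1/2}$ is an isometry which sends $W_A$ into $\R^A$ and $W_B$ into $\R^B$. It satisfies $\jmath=\iota+O^*(2^{-L})$ and $-t\jmath=\jmath T_L+O^*(8^{-L})$. With $t'=(1-\jmath\jmath^*)t(1-\jmath\jmath^*)$ we conclude that
\begin{equation}\label{eq:block}
-t=\jmath T_L\jmath^*-t'+O^*(8^{-L}).
\end{equation}
Moreover $t'=(1-P)t(1-P)+O^*(2^{-L})$. Hence the eigenvalues of $t'$ on $(\jmath W)^\perp$ have modulus at least some $\Delta$ with $\Delta^{-1}=O^*(1)$.

\emph{Step 4: the many-body problem.} Identify $W$ with $\jmath W$. The ground space of $-\dG(t')$ is $\F(W)\otimes\Phi$, where $\Phi$ is the Fermi sea over $W^\perp$, and the gap is at least $\Delta$. As $\Phi$ is unique, it is a singlet.

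Write $e_x=\jmath^*e_x+y_x$ with $y_x\in W^\perp$. Multiplication by $\epsilon$ reverses the sign of $t'$ and fixes $y_x$ up to sign. So $\langle\Phi,n_\sigma(y_x)\Phi\rangle=\frac12|y_x|^2$. The terms of $n_{x\sigma}$ which move a particle between $W$ and $W^\perp$ compress to zero, and $\Phi$ is a product over the two spin species. It follows that $Q(e_x)$ compresses to $Q(\jmath^*e_x)=Q(\iota^*e_x)+O^*(2^{-L})$.

By \eqref{eq:eff} and \eqref{eq:block}, the operator $V=H_U+\dG(t')$ has norm $O^*(4^{-L})$, and its compression to $\F(W)\otimes\Phi$ is $\gamma(H+O(1/M))+O^*(8^{-L})$. Put $E'=\lmin(-\dG(t'))$. Lemma \ref{lem:pert}\eqref{pert1} gives
\[
\gamma^{-1}\big(E_{H_U}(J)-E'\big)=E_H(J)+O(1/M)+O^*(2^{-L})
\]
whenever $E_H(J)$ is finite. For all other $J$, the left-hand side is at least $\gamma^{-1}(\Delta-\|V\|)$, which tends to infinity with $L$. So $H_U$ has the inversion if first $M$ and then $L$ are large enough. Finally, the left-hand side of \eqref{eq:low} is at most $\gamma(2\|H\|+1)$, which is less than $U/2$ for large $M$.
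\end{proof}

\subsection{Other fillings}
If the hopping amplitudes may vary, a single model violates the spin tower at almost all fillings of a given parity.

\begin{prop}\label{prop:fillings}
Let $r\geqslant1$ be an integer, let $\varepsilon>0$, and fix a parity. There are a set $\Lambda=A\sqcup B$ with $|A|=|B|$, a connected bipartite hopping matrix with non-negative entries, a number $U>0$ and a spin $S_*>r$ such that
\[
\E(N,S_*)<\E(N,S_*-k),\qquad k=1,\dots,r,
\]
for every $N$ of the given parity with $\varepsilon|\Lambda|\leqslant N\leqslant(2-\varepsilon)|\Lambda|$.
\end{prop}
\begin{proof}
Since $2J_0$ is odd, we can choose $n$ in Proposition \ref{prop:family} so that $2nJ_0$ has the given parity. Put $S_*=nJ_0$, and take the graph provided by Propositions \ref{prop:magnets} and \ref{prop:graph}. Add $q$ isolated sites to each sublattice. In the repulsive model, an isolated site which is not singly occupied costs the energy $U/2$. By \eqref{eq:low}, the inversion at pseudospin $S_*$ persists.

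The singly occupied new sites carry $2q$ free spins. Hence $E_{H_U}(S_*)$ is attained with every value $S^3\in S_*+\Z$ such that $|S^3|\leqslant q-\frac12$. The particle-hole transformation turns $2S^3$ into $N-|\Lambda|$. This gives the stated inequalities for all $N$ of the given parity with $|N-|\Lambda||\leqslant2q-1$, which covers the required range when $q$ is large. There are finitely many inequalities and they are strict. So they survive when each new site is attached to the old graph by a sufficiently weak bond.
\end{proof}

\begin{thebibliography}{KKR06}

\bibitem[BCF17]{BCF17} J.~Z. Boretsky, J.~R. Cohn and J.~K. Freericks, \emph{Spin and pseudospin towers of the Hubbard model on a bipartite lattice}, arXiv:1712.02694.

\bibitem[Fre22]{Fre22} J.~K. Freericks, \emph{Quantum number towers for the Hubbard and Holstein models}, arXiv:2202.02271.

\bibitem[Kat76]{Kat76} T.~Kato, \emph{Perturbation theory for linear operators}, second edition, Springer, 1976.

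\bibitem[KKR06]{KKR06} J.~Kempe, A.~Kitaev and O.~Regev, \emph{The complexity of the local Hamiltonian problem}, SIAM J. Comput. \textbf{35} (2006), 1070--1097.

\bibitem[Lie73]{Lie73} E.~H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem[Lie89]{Lie89} E.~H. Lieb, \emph{Two theorems on the Hubbard model}, Phys. Rev. Lett. \textbf{62} (1989), 1201--1204.

\bibitem[LM62]{LM62} E.~H. Lieb and D.~C. Mattis, \emph{Theory of ferromagnetism and the ordering of electronic energy levels}, Phys. Rev. \textbf{125} (1962), 164--172.

\bibitem[MT93]{MT93} A.~Mielke and H.~Tasaki, \emph{Ferromagnetism in the Hubbard model. Examples from models with degenerate single-electron ground states}, Comm. Math. Phys. \textbf{158} (1993), 341--371.

\bibitem[Sch01]{Sch01} P.~Schupp, \emph{Quantum systems exactly}, Habilitation thesis, LMU M\"unchen, 2001, arXiv:math-ph/0206021.

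\bibitem[She98]{She98} S.-Q. Shen, \emph{Strongly correlated electron systems: spin-reflection positivity and some rigorous results}, Int. J. Mod. Phys. B \textbf{12} (1998), 709--779.

\bibitem[SV09]{SV09} N.~Schuch and F.~Verstraete, \emph{Computational complexity of interacting electrons and fundamental limitations of density functional theory}, Nature Phys. \textbf{5} (2009), 732--735.

\bibitem[Yan89]{Yan89} C.~N. Yang, \emph{$\eta$ pairing and off-diagonal long-range order in a Hubbard model}, Phys. Rev. Lett. \textbf{63} (1989), 2144--2147.

\bibitem[YZ90]{YZ90} C.~N. Yang and S.~C. Zhang, \emph{$SO_4$ symmetry in a Hubbard model}, Mod. Phys. Lett. B \textbf{4} (1990), 759--766.

\end{thebibliography}

\end{document}
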